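# A short proof of the approximation theorem for local mixture models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anaya-Izquierdo and Marriott (2007) showed that a marginal posterior over mixing distributions with support of diameter $O(\varepsilon^{1/2})$ can be replaced by one over a local mixture model of order $r$, with error $O(\varepsilon^{(r+1)/2})$. We prove this by integrating and multiplying a single inequality: a positive function and its Taylor polynomial have ratio close to 1. The proof needs no auxiliary lemma. It removes the theorem's positivity hypothesis, covers non-discrete mixing directly, and bounds the relative error as well as the absolute error. We also show that the exponent is optimal.

## 1. The theorem and previous work

### Setting

Let
$$f(x;m)=b(x)\exp\{\theta(m)x-\kappa(\theta(m))\}$$
be a regular natural exponential family of densities with respect to a measure $\nu$, on the sample space $S$ where $b>0$. It is parametrized by its mean $m$, which ranges over an open interval $\Omega$. For each $x\in S$, the function $m\mapsto f(x;m)$ is positive and smooth. Write $f^{(k)}$ for its $k$th derivative in $m$. The *local mixture model* of order $r\ge2$ is
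$$g(x;\mu,\lambda)=f(x;\mu)+\sum_{k=2}^r\lambda_kf^{(k)}(x;\mu).$$

Let $M(\mu)\subset\Omega$ be a compact set that contains $\mu$ and has diameter at most $h$. Let $\mathcal Q_\mu$ be the set of probability measures on $M(\mu)$ with mean $\mu$, with the Borel $\sigma$-field of weak convergence. Let $\mathcal Q_\mu^{\rm dis}$ consist of its finitely supported members. Put
$$f(x;Q)=\int f(x;m)\,dQ(m),\qquad \Phi(Q)=\left(\int\frac{(m-\mu)^k}{k!}\,dQ(m)\right)_{k=2}^r,\qquad \Lambda_\mu=\Phi(\mathcal Q_\mu^{\rm dis}).$$

Fix data $x_1,\dots,x_n\in S$. Write the priors on $Q$ and $\lambda$ as measures,
$$d\Pi_\mu(Q)=\pi(\mu,Q)\,dP(Q),\qquad d\widetilde\Pi_\mu(\lambda)=\pi(\mu,\lambda)\,dP(\lambda).$$
The unnormalized marginal posteriors of $\mu$ in the two models are
$$p(\mu)=\int\prod_{i=1}^nf(x_i;Q)\,d\Pi_\mu(Q),\qquad \tilde p(\mu)=\int\prod_{i=1}^ng(x_i;\mu,\lambda)\,d\widetilde\Pi_\mu(\lambda).$$

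The main theorem of [1] reduces the first, infinite-dimensional integral to the second.

**Theorem A** (Anaya-Izquierdo and Marriott [1, Theorem 6]). *Let $\Pi_\mu$ be a prior on $\mathcal Q_\mu^{\rm dis}$. Suppose that $h=O(\varepsilon^{1/2})$ and that*
$$g(x_i;\mu,\Phi(Q))\ge C>0\quad\text{for all $i$ and all }Q\in\mathcal Q^{\rm dis}_\mu. \tag{H}$$
*Then there is a prior $\widetilde\Pi_\mu$ on $\Lambda_\mu$, depending on $\Pi_\mu$, such that*
$$|p(\mu)-\tilde p(\mu)|=O(\varepsilon^{(r+1)/2}).$$

As in [1], the data and $\mu$ are fixed as $\varepsilon\to0$. The total mass $w(\mu)$ of $\Pi_\mu$, which is the prior density of $\mu$, is understood to stay bounded. This convention is implicit in [1], since rescaling the prior rescales the error.

### Previous work

Local mixture models go back to Marriott [2]. The only proof of Theorem A that I know is the original one, which has four steps.

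1. For each discrete $Q$, form the remainder $R=f(x;Q)-g(x;\mu,\Phi(Q))$, and prove a lemma bounding it uniformly in $Q$.
2. Write each likelihood factor as $g\,(1+R/g)$, and use (H) to control the quotient.
3. Estimate the product of the $n$ correction factors uniformly in $Q$.
4. Integrate, transferring the prior along $\Phi$.

The extension to non-discrete $Q$ is then asserted by weak convergence.

Step 1 needs a small repair as printed. It expresses $R$ as a multiple of the $(r+1)$st central moment of $Q$. For $r=2$ and symmetric $Q$ that moment vanishes, but $R$ need not. Maroufy and Marriott [3, §2.1] apply Taylor's theorem before integrating over $Q$, which avoids this problem. They obtain an additive bound for a single density.

### What is new

I keep Taylor's theorem, in the order used in [3], and the prior chosen in [1]. The change is to compare the Taylor polynomial with the unmixed density *multiplicatively*, before any mixing distribution appears. A two-sided comparison of positive functions survives both integration and multiplication, and these are the only operations that build a marginal posterior. So steps 1–3 become one inequality in one real variable. There is no $Q$-dependent remainder to estimate, no division by $g$, and no limiting argument.

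The preservation of two-sided bounds under Bayesian operations is a classical idea; see DeRobertis and Hartigan [4]. Its use here gives Theorem 1, which contains Theorem A, drops (H) and discreteness, and has an explicit relative error.

Section 2 contains the entire proof, and nothing later is needed for it. Section 3 treats normalized posteriors for growing samples and proves optimality. Section 4 gives direct proofs of the structural results announced in the abstract of [1].

## 2. The proof

Let $I$ be the smallest interval containing $M(\mu)$. Write $f_i(m)=f(x_i;m)$ and
$$\delta_i=\frac{h^{r+1}}{(r+1)!}\cdot\frac{\max_I|f_i^{(r+1)}|}{\min_If_i}.$$

**Theorem 1.** *Let $\Pi_\mu$ be any measure on $\mathcal Q_\mu$, and let $\widetilde\Pi_\mu$ be its image under $\Phi$. If every $\delta_i<1$, then*
$$p(\mu)\prod_{i=1}^n(1-\delta_i)\ \le\ \tilde p(\mu)\ \le\ p(\mu)\prod_{i=1}^n(1+\delta_i). \tag{1}$$
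*In particular, if $h=O(\varepsilon^{1/2})$ and $w(\mu)=O(1)$, then $|p(\mu)-\tilde p(\mu)|=O(\varepsilon^{(r+1)/2})$.*

**Proof.** By Taylor's theorem, for all $m\in I$,
$$(1-\delta_i)f_i(m)\ \le\ \sum_{k=0}^r\frac{(m-\mu)^k}{k!}f_i^{(k)}(\mu)\ \le\ (1+\delta_i)f_i(m).$$
Integrate against $Q\in\mathcal Q_\mu$. The term $k=1$ vanishes because $Q$ has mean $\mu$, so
$$0<(1-\delta_i)f(x_i;Q)\ \le\ g(x_i;\mu,\Phi(Q))\ \le\ (1+\delta_i)f(x_i;Q). \tag{2}$$
Multiply over $i$ and integrate against $\Pi_\mu$. This is (1).

For small $h$, the interval $I$ lies in a fixed compact subinterval of $\Omega$. Hence $\delta_i=O(h^{r+1})$ and $p(\mu)\le w(\mu)\prod_i\max_If_i=O(1)$, and the last assertion follows. ∎

If $\Pi_\mu$ is carried by $\mathcal Q_\mu^{\rm dis}$, then $\widetilde\Pi_\mu$ is carried by $\Lambda_\mu$ by definition. This proves Theorem A.

### Remarks

**The hypothesis (H) is automatic.** For small $h$ it follows from (2).

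**Uniformity and generality.** The factors in (1) do not depend on the prior. The final estimate is uniform for $\mu$ in any compact subset of $\Omega$ on which the bounds for $h$ and $w(\mu)$ are uniform. The proof uses only that each $f_i$ is positive and $C^{r+1}$. It therefore also covers non-exponential kernels, and kernels that vary with $i$, as in regression.

**The prior.** The measure $\widetilde\Pi_\mu$ does not depend on the data, and it has the same mass as $\Pi_\mu$. To write it as $\pi(\mu,\lambda)\,dP(\lambda)$, take any $\sigma$-finite reference measure that dominates it. When $dP(Q)$ is a finite measure, its image under $\Phi$ is one choice.

**Non-discrete mixing needs no larger parameter set.** For any $Q\in\mathcal Q_\mu$, the vector of its first $r$ moments lies in the closed convex hull of $\{(m,\dots,m^r):m\in M(\mu)\}$. The convex hull of a compact subset of $\mathbb R^r$ is compact. So some finitely supported distribution on $M(\mu)$ has the same first $r$ moments. Thus $\Phi(\mathcal Q_\mu)=\Lambda_\mu$, and this set is compact.

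## 3. Growing samples and optimality

From here on we use the exponential form. Let $V(m)>0$ be the variance function. Since $\theta'=1/V$, we have
$$f^{(1)}(x;m)=\frac{x-m}{V(m)}f(x;m). \tag{3}$$
Put $q_k=f^{(k)}/f$. Then $q_0=1$ and $q_{k+1}=\partial_mq_k+(x-m)q_k/V$. By induction, $q_k$ is a polynomial in $x$, with coefficients smooth in $m$, of the form
$$q_k(x;m)=V(m)^{-k}x^k+\text{terms of lower degree}. \tag{4}$$

An absolute error bound does not by itself control the normalized posterior as $n$ grows, because $p(\mu)$ may be exponentially small. The relative bound (1) does.

**Corollary 2.** *Let $\mu$ have a probability prior on a compact set $A\subset\Omega$, and let $\Pi_\mu$ be a conditional probability prior on $\mathcal Q_\mu$. Both may depend on $n$. Let $\widetilde\Pi_\mu$ be as in Theorem 1. Suppose that all $M(\mu)$, $\mu\in A$, have diameter at most $h=h_n$, where $nh^{r+1}\to0$.*

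*Let the observations be $S$-valued random variables with $\sup_i\mathrm Ee^{t|X_i|}<\infty$ for some $t>0$. Then the ratio of the two normalized posterior densities of $\mu$ is*
$$1+O_{\mathrm P}(nh^{r+1}),$$
*uniformly on $A$.*

**Proof.** Fix a compact interval $J\subset\Omega$ whose interior contains $A$. For large $n$ it contains every $M(\mu)$, $\mu\in A$. On $J$ the function $\theta$ is Lipschitz, while $\kappa\circ\theta$ and the coefficients of $q_{r+1}$ are bounded. So there are constants $c,c'$ such that, for $m,m'\in J$ with $|m-m'|\le h$,
$$\frac{|f^{(r+1)}(x;m')|}{f(x;m)}\le c(1+|x|)^{r+1}e^{ch|x|}\le c'e^{t|x|}$$
as soon as $ch\le t/2$. Therefore, for all $\mu\in A$,
$$\sum_i\delta_i\le\Delta:=c'h^{r+1}\sum_ie^{t|X_i|}.$$
Markov's inequality gives $\Delta=O_{\mathrm P}(nh^{r+1})$.

When $\Delta<1$, (1) gives $(1-\Delta)p\le\tilde p\le e^\Delta p$. Integrating over $\mu$ gives the same bounds for the normalizing constants. The ratio of the normalized posteriors thus lies between $(1-\Delta)e^{-\Delta}$ and its reciprocal. ∎

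No other data-independent choice of the prior on $\lambda$ can improve the exponent in Theorem A.

**Proposition 3.** *Suppose $S$ contains distinct points $y_0,\dots,y_{r+1}$. Take $n=1$ and $M(\mu)=[\mu-h/3,\mu+2h/3]$. Let $Q_h$ put masses $2/3$ and $1/3$ on the left and right endpoints, and let $\Pi_\mu$ be the unit mass at $Q_h$. There is $c>0$ such that, for all small $h$ and every finite measure $\widetilde\Pi_\mu$ on $\Lambda_\mu$,*
$$|p(\mu)-\tilde p(\mu)|\ge ch^{r+1}$$
*for at least one of the observations $x_1=y_j$.*

**Proof.** For a function $u$ on $S$, define
$$L(u)=\sum_{j=0}^{r+1}\frac{u(y_j)}{f(y_j;\mu)\prod_{l\ne j}(y_j-y_l)}.$$
This is the coefficient of $x^{r+1}$ in the Lagrange interpolant of $u/f(\cdot\,;\mu)$ at the points $y_j$. By (4), $L$ annihilates $f^{(k)}(\cdot\,;\mu)$ for $k\le r$, and takes the value $V(\mu)^{-r-1}$ for $k=r+1$.

Regard $p$ and $\tilde p$ as functions of the observation. Then $L(\tilde p)=0$, whatever $\widetilde\Pi_\mu$ is. Taylor's theorem gives
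$$L(p)=\frac{\int(m-\mu)^{r+1}\,dQ_h(m)}{(r+1)!\,V(\mu)^{r+1}}+O(h^{r+2}).$$
The integral equals $\{2^{r+1}+2(-1)^{r+1}\}3^{-r-2}h^{r+1}$, a positive multiple of $h^{r+1}$. Since $L(p-\tilde p)$ is a fixed linear combination of the $r+2$ errors, one of them has absolute value at least $ch^{r+1}$. ∎

## 4. Identification, orthogonality and concavity

For completeness, here are direct proofs of Theorems 2 and 4 of [1]. No novelty is claimed for these results. The orthogonality of the $q_k$ is due to Morris [5]; it is quoted in [1] and derived below. Part (a) makes explicit a condition on the support that identification requires.

**Proposition 4.**

(a) *The parameter $(\mu,\lambda)$ is identified if and only if the support of the family has more than $r$ points.*

(b) *If $V$ is a polynomial of degree at most 2, the Fisher information for $(\mu,\lambda)$ is diagonal at $\lambda=0$.*

(c) *For fixed $\mu$, the log-likelihood is concave in $\lambda$ on the convex set where all $g(x_i;\mu,\lambda)>0$.*

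**Proof.** Let $a_j(m)=\int x^jf(x;m)\,d\nu$. In a regular exponential family these moments are finite and may be differentiated repeatedly under the integral sign [6, Chapter 2]. Thus
$$\int x^jq_k(x;m)f(x;m)\,d\nu=a_j^{(k)}(m). \tag{5}$$

(a) Since $a_0=1$ and $a_1(m)=m$, (5) shows that $g(\cdot\,;\mu,\lambda)$ has mass 1 and mean $\mu$. So $g$ determines $\mu$. If $\lambda$ and $\lambda'$ give the same $g$, then $\sum_k(\lambda_k-\lambda_k')q_k$ is a polynomial of degree at most $r$ that vanishes on the support. If the support has more than $r$ points, this polynomial is zero, and (4) gives $\lambda=\lambda'$.

Suppose instead that the support has $s\le r$ points. By (5), the $r-1$ functions $q_2,\dots,q_r$ lie in the $(s-2)$-dimensional space orthogonal to $1$ and $x$. They are therefore linearly dependent, and $\lambda$ is not identified.

(b) By (3) and (5), $a_{j+1}=ma_j+Va_j'$. By induction, $a_j$ is a polynomial of degree at most $j$. Hence (5) vanishes for $j<k$, and (4) gives $\int q_jq_kf\,d\nu=0$ for $j<k$. The scores of $\mu,\lambda_2,\dots,\lambda_r$ at $\lambda=0$ are $q_1,q_2,\dots,q_r$.

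(c) The log-likelihood is a sum of logarithms of affine functions of $\lambda$. ∎
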